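# Global strong solutions of the compressible Navier–Stokes–Coriolis system for large critical data, with no relation between the Mach and Rossby numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii and Watanabe constructed global strong solutions of the rotating compressible Navier–Stokes equations on $\mathbb R^3$ for large critical data under two restrictions. The data must also lie in $\dot B^{-3/2}_{2,\infty}$, and the rotation speed $\Omega$ and Mach number $\varepsilon$ must satisfy $1\ll|\Omega|\ll1/\varepsilon$. We remove both the low-frequency assumption and the upper bound on $|\Omega|$. We also prove a critical small-data theorem that is uniform in $\Omega\in\mathbb R$. When $|\Omega|\gtrsim\varepsilon^{-3/2}$ the solutions need not disperse, and we show that two Zakharov–Kuznetsov–Burgers waves persist.

## 1. Introduction

We study, on $\mathbb R^3$,
$$
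\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\rho(\partial_tu+u\cdot\nabla u+\Omega\, e_3\times u)+\varepsilon^{-2}\nabla P(\rho)=\mathcal Lu, \tag{1.1}
$$
where $\mathcal L=\mu\Delta+(\mu+\mu')\nabla\operatorname{div}$, $\mu>0$, and $P$ is smooth. As in [4, 5], we normalise $2\mu+\mu'=P'(1)=1$ and write $\rho=1+\varepsilon a$. Put $B^s=\dot B^s_{2,1}(\mathbb R^3)$.

A *strong solution* on $[0,T^*)$ has $\rho>0$ and, on compact subintervals,
$$a\in CB^{3/2}\cap\widetilde L^\infty B^{3/2},\qquad u\in CB^{1/2}\cap \widetilde L^\infty B^{1/2}\cap L^1B^{5/2}.$$
We use the following local result ([4, Prop. 4.1], [5, Lemma 4.1]). For all $\varepsilon,\Omega$ and all $(a_0,u_0)\in B^{3/2}\times B^{1/2}$ with $\rho_0>0$, there is a unique maximal strong solution, with lifespan $T^*>0$.

### Known results

For $\Omega=0$, Danchin [3] proved global existence for small data in the critical space
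$$(a_0,u_0)\in (B^{1/2}\cap B^{3/2})\times B^{1/2}.\tag{1.2}$$
For incompressible fluids, large data give global solutions for all sufficiently large $|\Omega|$ [2, 8]. For (1.1), the best results I know are due to Fujii and Watanabe.

- In [4], large data in (1.2) give solutions on any *finite* interval $[0,T]$ if $\Omega_T\le|\Omega|\le1/\varepsilon$.
- In [5], the solution is global if, in addition, $(a_0,u_0)\in\dot B^{-3/2}_{2,\infty}$ and $\Omega_0\le|\Omega|\le c_0/\varepsilon$. Here $\Omega_0$ and the small constant $c_0$ depend on the data.

Fujii and Zhang [6] treat the system with capillarity, again with a low-frequency assumption and $|\Omega|\le c_0/\varepsilon$. The recent preprint [13] concerns the low Mach number limit of large solutions. I have seen only excerpts of it, and it is not used here.

### New results

For a global solution set
$$\mathcal E=\|(a,u)\|_{\widetilde L^\infty(0,\infty;B^{1/2})}+\varepsilon\|a\|_{\widetilde L^\infty(0,\infty;B^{3/2})}+\|u\|_{\widetilde L^2(0,\infty;B^{3/2})}.$$

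**Theorem 1 (large data).** *For every $(a_0,u_0)$ in (1.2) there is $\delta>0$ such that the strong solution is global whenever*
$$0<\varepsilon\le\delta\quad\text{and}\quad|\Omega|\ge1/\delta.\tag{1.3}$$
*More generally, let $\mathcal K\subset (B^{1/2})^4$ be compact. There are $\delta,C_{\mathcal K}>0$, depending only on $\mathcal K,\mu,P$, such that (1.3) and*
$$\operatorname{dist}_{B^{1/2}}((a_0,u_0),\mathcal K)+\varepsilon\|a_0\|_{B^{3/2}}\le\delta$$
*imply $T^*=\infty$ and $\mathcal E\le C_{\mathcal K}$.*

The constant $\delta$ comes from a compactness argument and is not explicit. Under the hypotheses of [5], our solution coincides with theirs by uniqueness.

**Theorem 2 (small data, uniformly in $\Omega$).** *There are $c,C>0$, depending only on $\mu,P$, such that for all $\varepsilon>0$ and $\Omega\in\mathbb R$, the condition*
$$D_0:=\|(a_0,u_0)\|_{B^{1/2}}+\varepsilon\|a_0\|_{B^{3/2}}\le c$$
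*implies $T^*=\infty$ and $\mathcal E\le CD_0$.*

Write $\Delta_h=\partial_1^2+\partial_2^2$, $H^\infty=\bigcap_k H^k$ and $\Gamma=1+P''(1)/2$.

**Theorem 3 (very fast rotation).** *Let $(a_0,u_0)\in H^\infty$, $\varepsilon_n\to0$ and $(2\Omega_n^2\varepsilon_n^3)^{-1}\to\beta\in[0,\infty)$. The equations*
$$\partial_tw_\pm\pm\beta\,\partial_3\Delta_hw_\pm\pm\Gamma w_\pm\partial_3w_\pm=\tfrac12(\mu\Delta_h+\partial_3^2)w_\pm\tag{1.4}$$
*with $w_\pm(0)=\frac12(a_0\pm u_{0,3})$ have global solutions. For every $T<\infty$, the solutions $(a_n,u_n)$ of (1.1) satisfy*
$$\sup_{t\le T}\big\|\tfrac12(a_n\pm u_{n,3})(t,\cdot\pm te_3/\varepsilon_n)-w_\pm(t)\big\|_{B^{1/2}}\to0 .$$

In this regime the space-time Lebesgue norms of the solution do not in general tend to zero. The dispersive smallness used in [4, 5] therefore cannot give all of Theorem 1.

### Method

Rotation weakens the damping of the density, and [5] compensates for this by assuming negative regularity. We instead remove the harmful cubic terms from the energy estimate by an integration by parts in time, that is, a normal form in the spirit of Shatah [10]. Two structural facts make this work:

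- The unknown $\sqrt\rho$ is transported by a skew-adjoint operator.
- The geostrophic velocity is divergence free and tangent to the level sets of $\rho$.

This gives a stability theory that is uniform in $\Omega$ (Sections 3 and 4). We then construct approximate solutions in every regime with $\varepsilon\to0$ and $|\Omega|\to\infty$ (Sections 5 and 6). We follow them until Theorem 2 applies.

## 2. Preliminaries

Implicit constants in Sections 2–4 depend only on $\mu$, $P$ and fixed exponents. We write $v_h=(v_1,v_2,0)$ and $v^\perp=e_3\times v$. The $L^2$ inner product is $\langle\cdot,\cdot\rangle$. Reflection in $x_2$ changes the sign of $\Omega$, so we assume $\Omega\ge0$.

### 2.1. Besov estimates

For $N\in2^{\mathbb Z}$, let $f_N=\Delta_Nf$ be the Littlewood–Paley piece with spectrum in $N/2\le|\xi|\le2N$. On a time interval $I$, put
$$\|f\|_{p,s}=\|f\|_{\widetilde L^p(I;B^s)}=\sum_NN^s\|f_N\|_{L^p(I;L^2)},\qquad [f]_{p,s}=\|f\|_{p,s}+\|f\|_{p,s+1}.$$
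For functions of $x$ only, put $[f]_s=\|f\|_{B^s}+\|f\|_{B^{s+1}}$. Below, $1/p=1/p_1+1/p_2$.

**Products.** The standard product law [1, Ch. 2] is
$$\|fg\|_{p,s_1+s_2-3/2}\lesssim\|f\|_{p_1,s_1}\|g\|_{p_2,s_2}\qquad(s_1,s_2\le\tfrac32,\ s_1+s_2>0).\tag{2.1}$$
In particular,
$$[fg]_{p,-1/2}\lesssim[f]_{p_1,1/2}\|g\|_{p_2,1/2},\qquad [fg]_{p,\pm1/2}\lesssim\|f\|_{p_1,3/2}[g]_{p_2,\pm1/2}.\tag{2.2}$$

**Compositions.** Let $\Phi$ be smooth near $0$ with $\Phi(0)=0$, and let $\|f\|_{\infty,3/2}$ be small. Meyer's decomposition $\Phi(f)=\sum_Mf_M\int_0^1\Phi'(f_{<M}+\sigma f_M)\,d\sigma$ and Bernstein's inequality give
$$\|\Delta_N\Phi(f)\|_{L^2}\lesssim\sum_M\min\{1,(M/N)^4\}\|f_M\|_{L^2}.\tag{2.3}$$
If $\Phi'(0)=0$, the right side gains a factor $\|f\|_{L^\infty}$. Hence $\|\Phi(f)\|_{p,s}\lesssim\|f\|_{p,s}$ for $0<s<4$. By (2.1), multiplication by a smooth function of $f$ is bounded for $\|\cdot\|_{p,s}$ when $-\frac32<s\le\frac32$. The same holds for vector-valued $f$.

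**Commutators.** Let $C_N(v,f)=\Delta_N(vf)-vf_N$. For $j=0,1$ and $-\frac32<s\le\frac32$,
$$\sum_NN^{s+j}\|C_N(v,f)\|_{L^pL^2}\lesssim\|v\|_{p_1,3/2+j}\|f\|_{p_2,s}.\tag{2.4}$$
The case $j=0$ follows from (2.1) and $B^{3/2}\subset L^\infty$. For $j=1$, write
$$C_N(v,f)=C_N(v_{\le N/16},f)+\sum_{M>N/16}C_N(v_M,f).$$
By the mean value theorem, the first term has $L^2$ norm at most $CN^{-1}\|\nabla v\|_{L^\infty}\sum_{N'\sim N}\|f_{N'}\|_{L^2}$. For the others, use $N\le16M$ and the case $j=0$.

**Transport.** Define $\mathcal T(v,f)=v\cdot\nabla f+\frac12f\operatorname{div}v$. By (2.1),
$$\|\mathcal T(v,f)\|_{p,s-1}\lesssim\|v\|_{p_1,3/2}\|f\|_{p_2,s}\qquad(s=\tfrac12,\tfrac32).\tag{2.5}$$
Since $2\mathcal T(v,f)=v\cdot\nabla f+\operatorname{div}(fv)$, we also have
$$2\langle\Delta_N\mathcal T(v,f),f_N\rangle=\sum_i\big(\langle C_N(v_i,\partial_if),f_N\rangle-\langle C_N(v_i,f),\partial_if_N\rangle\big).\tag{2.6}$$

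**Parabolic estimate.** The Coriolis term does no work. Thus the propagator of $\partial_tv-\mathcal Lv+\omega v^\perp=g$ has norm at most $e^{-cN^2t}$ on the $N$-th block, for every $\omega$. On an interval starting at $t_0$, it follows that
$$\|v\|_{p,s+2/p}\lesssim\|v(t_0)\|_{B^s}+\|g\|_{r,s-2+2/r}\qquad(1\le r\le p\le\infty).\tag{2.7}$$

### 2.2. Reformulation

Define $b$ by $\sqrt\rho=1+\varepsilon b/2$, so that $a=b+\varepsilon b^2/4$. When $\varepsilon\|a\|_{\infty,3/2}$ or $\varepsilon\|b\|_{\infty,3/2}$ is small, the norms of $a$ and $b$ that we use are equivalent by (2.3). Moreover $\|a-b\|_{B^{1/2}}\lesssim\varepsilon\|b\|_{B^{3/2}}\|b\|_{B^{1/2}}$. Set
$$h(z)=\int_1^{(1+z/2)^2}\frac{P'(r)}r\,dr,\qquad G(z)=h(z)-z,\qquad J(z)=1-(1+z/2)^{-2}.$$
Then $G(0)=G'(0)=J(0)=0$ and $G''(0)=P''(1)-\frac12$. For $U=(b,u)$, system (1.1) becomes
$$\partial_tU+\mathcal AU+\mathcal N_\varepsilon(U)=0,\tag{2.8}$$
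where
$$\begin{aligned}\mathcal AU&=\big(\varepsilon^{-1}\operatorname{div}u,\ \varepsilon^{-1}\nabla b+\Omega u^\perp-\mathcal Lu\big),\\ \mathcal N_\varepsilon(U)&=\big(\mathcal T(u,b),\ u\cdot\nabla u+J(\varepsilon b)\mathcal Lu+\varepsilon^{-2}\nabla G(\varepsilon b)\big).\end{aligned}$$
The function $U^\varepsilon(t,x)=\varepsilon U(\varepsilon^2t,\varepsilon x)$ solves (2.8) with Mach number $1$ and rotation speed $\omega=\Omega\varepsilon^2$. On corresponding intervals,
$$\|U^\varepsilon\|_{p,s}\simeq\varepsilon^{s-1/2-2/p}\|U\|_{p,s}.\tag{2.9}$$

**Until the end of the proof of Theorem 2, we take $\varepsilon=1$ and an arbitrary $\Omega=\omega\ge0$.** The main norm is
$$X(U)=[U]_{\infty,1/2}+[u]_{2,3/2}.$$

**Lemma 2.1.** *There is $\eta_0>0$ such that the following holds for any strong solution. Let $I$ be a bounded subinterval of $[0,T^*)$ with left endpoint $t_0$, and suppose $\|b\|_{\infty,3/2}\le\eta_0$ on $I$.*

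*(i) If $\|u\|_{2,3/2}<\infty$ on $I$, then $\sup I<T^*$.*

*(ii) If $I$ is compact and $[U(t_0)]_{1/2}<\infty$, then $X(U)<\infty$ on $I$.*

*Proof.* (i) On compact subintervals, (2.7) gives
$$\|u\|_{\infty,1/2}+\|u\|_{1,5/2}\lesssim\|u(t_0)\|_{B^{1/2}}+|I|\eta_0+\|u\|_{2,3/2}^2+\eta_0\|u\|_{1,5/2}.$$
So the left side is finite on $I$, and $\partial_tU_N\in L^1(I;L^2)$ for each $N$. By dominated convergence in $N$, $U(t)$ has a limit in $B^{3/2}\times B^{1/2}$ as $t\to\sup I$. The limit has positive density, so the local theorem extends the solution.

(ii) By (2.5), $\partial_tb\in L^1B^{1/2}$, so $[b]_{\infty,1/2}<\infty$. Consider the affine map $\tilde v\mapsto v$ defined by
$$\partial_tv-\mathcal Lv+\omega v^\perp=-J(b)\mathcal L\tilde v-u\cdot\nabla\tilde v-\nabla h(b),\qquad v(t_0)=u(t_0).$$
Take an interval on which $\|u\|_{2,3/2}$ is small. By (2.1) and (2.7), the map is a contraction for $\|\cdot\|_{\infty,s}+\|\cdot\|_{2,s+1}$, both for $s=\frac12$ and for $s=\frac32$. Its fixed point in the first space is $u$, so $u$ lies in both. Finitely many such intervals cover $I$. ∎

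When finite, the norms used below depend continuously on the right endpoint of $I$, by dominated convergence in $N$.

## 3. An a priori estimate uniform in the rotation

Let $I=[t_0,t_1]$ and $\varpi_N=N^{1/2}(1+N)$. For a family of functions $q_N(t)$, define the subadditive quantity
$$\mathcal Q(q_N)=\sum_N\varpi_N\sup_{t\in I}\Big|\int_{t_0}^tq_N\,ds\Big|^{1/2}.$$
If $\varpi_N^2\sup_t|\int_{t_0}^t q_N|\lesssim x_Ny_N$, then Cauchy–Schwarz gives $\mathcal Q(q_N)^2\lesssim(\sum x_N)(\sum y_N)$. In this case we say that $q_N$ is *controlled by* $(\sum x_N)(\sum y_N)$.

**Proposition 3.1.** *There is $\eta_1>0$, independent of $\omega$ and $I$, with the following property. Let $U=(b,u)$ solve $\partial_tU+\mathcal AU+\mathcal N_1(U)=(f,g)$ on $I$, and put*
$$\mathcal F=\|f\|_{2,1/2}+[g]_{2,-1/2}+\mathcal Q(\langle f_N,b_N\rangle).$$
*If $Y:=X(U)+\mathcal F\le\eta_1$, then $X(U)\lesssim[U(t_0)]_{1/2}+\mathcal F$.*

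*Proof.* Write $X=X(U)$, $G=G(b)$ and $\pi=h(b)$.

**Step 1: energy.** By (2.2), $[u\cdot\nabla u+J(b)\mathcal Lu]_{2,-1/2}\lesssim Y^2$. Integrate the $L^2$ energy identity for $U_N$, take square roots, multiply by $\varpi_N$ and sum. This gives
$$X\lesssim[U(t_0)]_{1/2}+\mathcal F+(X\mathcal F)^{1/2}+Y^{3/2}+\mathcal Q(\langle\nabla G_N,u_N\rangle)+\mathcal Q(\langle\Delta_N\mathcal T(u,b),b_N\rangle).$$
We have $Y^{3/2}\le\eta_1^{1/2}(X+\mathcal F)$. It therefore suffices to split the last two pairings into finitely many terms, each controlled by $CY^3$.

**Step 2: damping of the density.** Define
$$Z=\partial_tu+\omega u^\perp+\nabla\pi=(1-J(b))\mathcal Lu-u\cdot\nabla u+g.\tag{3.1}$$
The equations, together with (2.2), (2.3) and (2.5), give
$$[Z]_{2,-1/2}+\|\partial_tb\|_{2,1/2}+\|\partial_t\pi\|_{2,1/2}+[\pi]_{\infty,1/2}\lesssim Y.\tag{3.2}$$
In particular $\partial_tU\in L^2(I;B^{1/2})$, which justifies the integrations by parts in time below.

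Pair the $i$-th component of $\Delta_N$(3.1) with $\partial_i\pi_N$:
$$\int_I\|\partial_i\pi_N\|_{L^2}^2=\int_I\langle (Z_i-\omega u^\perp_i)_N,\partial_i\pi_N\rangle-\langle u_{i,N},\partial_i\pi_N\rangle\Big|_{t_0}^{t_1}-\int_I\langle\partial_iu_{i,N},\partial_t\pi_N\rangle .$$
Consequently
$$\|\partial_i\pi_N\|_{L^2L^2}\lesssim\omega\|u^\perp_{i,N}\|_{L^2L^2}+\|(Z_N,Nu_N,\partial_t\pi_N)\|_{L^2L^2}+\|(u_N,N\pi_N)\|_{L^\infty L^2}.$$
For $i=3$ the Coriolis term vanishes, so $\|\partial_3\pi\|_{2,1/2}\lesssim Y$. For the other components, introduce
$$\theta_N=\min\Big\{1,\frac{N(1+N)}\omega\Big\},\qquad\|k\|_\theta=\sum_N\theta_NN^{3/2}\|k_N\|_{L^2L^2},$$
with $\theta_N=1$ if $\omega=0$. Since $\theta_N\omega\le N(1+N)$, we get $\|\pi\|_\theta\lesssim Y$.

We have $\theta_N\le\theta_{2N}\le4\theta_N$, so (2.3) yields composition estimates in $\|\cdot\|_\theta$, uniformly in $\omega$. As $b=h^{-1}(\pi)$,
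$$\|\partial_3b\|_{2,1/2}+\|b\|_\theta\lesssim Y.\tag{3.3}$$
Using $\partial G=G'(b)\partial b$, (2.2) and (2.3), we deduce
$$[G]_{\infty,1/2}+\|G\|_\theta+[\partial_3G]_{2,-1/2}+[\partial_tG]_{2,-1/2}\lesssim Y^2.\tag{3.4}$$

When $\theta_N<1$ we will use
$$\omega u_h=(\partial_tu+\nabla\pi-Z)^\perp,\qquad \frac N\omega\le\theta_N,\qquad\frac{\varpi_N^2}\omega=\theta_N(1+N).\tag{3.5}$$
The first identity follows from (3.1).

**Step 3: the pressure term.** The vertical part $\langle\partial_3G_N,u_{3,N}\rangle$ is controlled by $[\partial_3G]_{2,-1/2}[u]_{2,3/2}\lesssim Y^3$.

For $\theta_N=1$, the horizontal part is controlled by
$$[u]_{2,3/2}\Big(\|G\|_\theta+\sum_{\theta_N=1}N^{1/2}\|G_N\|_{L^2L^2}\Big).$$
Write $G=bk$, where $k$ is a smooth function of $b$ vanishing at $0$. Then
$$G_N=\Delta_N\sum_{M\ge N/8}(b_Mk_{\le M}+k_Mb_{<M}).$$
In this sum $\theta_M\ge1/64$. Also $\|(b_{<M},k_{\le M})\|_{L^\infty L^\infty}\lesssim MY$ by Bernstein's inequality. Hence
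$$\sum_{\theta_N=1}N^{1/2}\|G_N\|_{L^2L^2}\lesssim Y(\|b\|_\theta+\|k\|_\theta)\lesssim Y^2.$$

For $\theta_N<1$, insert (3.5). The field $(\nabla\pi)^\perp$ is divergence free, so
$$\langle\nabla G_N,u_{h,N}\rangle=\frac1\omega\Big(\frac d{dt}\langle\nabla G_N,u_N^\perp\rangle-\langle\nabla\partial_tG_N,u_N^\perp\rangle-\langle\nabla G_N,Z_N^\perp\rangle\Big).$$
Since $N/\omega\le1$, the first two terms are controlled by $[G]_{\infty,1/2}[u]_{\infty,1/2}$ and $[\partial_tG]_{2,-1/2}[u]_{2,3/2}$. The third is controlled by $\|G\|_\theta[Z]_{2,-1/2}$, because
$$N\varpi_N^2/\omega=\theta_NN^{3/2}\cdot N^{-1/2}(1+N).\tag{3.6}$$
All three products are $O(Y^3)$.

**Step 4: vertical transport, and horizontal transport for $\theta_N=1$.** Apply (2.6) with $v=u_3e_3$. Its two terms are controlled by
$$[b]_{\infty,1/2}\sum_N\varpi_N\|C_N(u_3,\partial_3b)\|_{L^1L^2},\qquad\|\partial_3b\|_{2,1/2}\sum_N(1+N)\varpi_N\|C_N(u_3,b)\|_{L^2L^2}.$$
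By (2.4), both are at most $C[u]_{2,3/2}[b]_{\infty,1/2}\|\partial_3b\|_{2,1/2}\lesssim Y^3$.

For $v=u_h$ and $\theta_N=1$, the right side of (2.6) is controlled by
$$\|b\|_\theta\sum_{i=1}^2\sum_NN^{-1/2}(1+N)^2\big(\|C_N(u_i,\partial_ib)\|_{L^2L^2}+N\|C_N(u_i,b)\|_{L^2L^2}\big).$$
By (2.4), this is at most $C\|b\|_\theta[u]_{2,3/2}[b]_{\infty,1/2}\lesssim Y^3$.

**Step 5: horizontal transport for $\theta_N<1$.** Since $\pi=h(b)$, we have the exact cancellation
$$\mathcal T((\nabla\pi)^\perp,b)=h'(b)(\nabla b)^\perp\cdot\nabla b=0.$$
Thus (3.5) gives
$$\begin{aligned}\langle\Delta_N\mathcal T(u_h,b),b_N\rangle=\frac1\omega\Big(&\frac d{dt}\langle\Delta_N\mathcal T(u^\perp,b),b_N\rangle-\langle\Delta_N\mathcal T(u^\perp,\partial_tb),b_N\rangle\\&-\langle\Delta_N\mathcal T(u^\perp,b),\partial_tb_N\rangle-\langle\Delta_N\mathcal T(Z^\perp,b),b_N\rangle\Big).\end{aligned}$$
As $\varpi_N^2/\omega\le1+N$, the first three terms are controlled respectively by
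$$\|\mathcal T(u^\perp,b)\|_{\infty,-1/2}[b]_{\infty,1/2},\quad\|\mathcal T(u^\perp,\partial_tb)\|_{1,-1/2}[b]_{\infty,1/2},\quad[\mathcal T(u^\perp,b)]_{2,-1/2}\|\partial_tb\|_{2,1/2}.$$
Each is $O(Y^3)$ by (2.5) and (3.2).

In the fourth term, write $2\mathcal T(Z^\perp,b)=\operatorname{div}(bZ^\perp)+Z^\perp\cdot\nabla b$. By (3.6), the divergence part is controlled by $\|b\|_\theta[bZ]_{2,-1/2}\lesssim Y^3$. For $N\ge1$ we have $\varpi_N^2/\omega\le2\theta_N$, so the other part is controlled by
$$\|b\|_\theta\|Z^\perp\cdot\nabla b\|_{2,-1/2}\lesssim\|b\|_\theta\|Z\|_{2,1/2}\|b\|_{\infty,3/2}\lesssim Y^3.$$
For $N<1$, split $b=b^\flat+b^\sharp$ with $b^\flat=\sum_{\theta_M<1}b_M$. By (3.3) and (3.5),
$$\|\nabla b^\sharp\|_{2,1/2}+\omega^{-1}\|\nabla b^\flat\|_{2,3/2}\lesssim\|b\|_\theta\lesssim Y.$$
Use $\varpi_N^2/\omega\le2$ for $b^\sharp$, and $\varpi_N^2\le4N$ for $b^\flat$. The remaining contribution is then controlled by
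$$\big(\|Z^\perp\cdot\nabla b^\sharp\|_{1,-1/2}+\omega^{-1}\|Z^\perp\cdot\nabla b^\flat\|_{1,1/2}\big)\|b\|_{\infty,1/2}\lesssim\|Z\|_{2,1/2}Y^2\lesssim Y^3.\qquad∎$$

## 4. Stability and the proof of Theorem 2

**Proposition 4.1.** *There are $\eta>0$ and $C_0\ge1$, independent of $\omega$, with the following property. Let $U$ be a strong solution and let $I=[t_0,t_1]$ with $t_0<T^*$. Let $V\in C^1(I;H^\infty)$ have residual $\mathcal R=\partial_tV+\mathcal AV+\mathcal N_1(V)$. Suppose*
$$\begin{aligned}m&:=\|V\|_{\infty,3/2}+[V]_{2,3/2}+\|V\|_{1,5/2}\le\eta,\\ r&:=[U(t_0)-V(t_0)]_{1/2}+[\mathcal R]_{2,-1/2}+[\mathcal R]_{1,1/2}\le\eta.\end{aligned}$$
*Then $T^*>t_1$ and $X(U-V)\le C_0r$ on $I$.*

*Proof.* In this proof write $V=(\bar b,\bar u)$, $W=U-V=(b,u)$ and $X=X(W)$. We work on a subinterval $[t_0,t]$ on which $X\le\eta_2$, a small fixed constant.

The function $W$ solves the system of Proposition 3.1 with $(f,g)=-\mathcal R-(f_\times,g_\times)$, where
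$$\begin{aligned}f_\times&=\mathcal T(\bar u,b)+\mathcal T(u,\bar b),\\
g_\times&=\bar u\cdot\nabla u+u\cdot\nabla\bar u+\Phi_1\bar b\,\mathcal Lu+\Phi_2\,b\,\mathcal L\bar u+\nabla(\Phi_3\bar bb).\end{aligned}$$
The $\Phi_j$ are smooth functions of $(\bar b,b)$, defined by
$$\Phi_1\bar b=J(\bar b+b)-J(b),\quad\Phi_2b=J(\bar b+b)-J(\bar b),\quad\Phi_3\bar bb=G(\bar b+b)-G(\bar b)-G(b).$$
By (2.2) and (2.5),
$$\|f_\times\|_{2,1/2}+[g_\times]_{2,-1/2}\lesssim[V]_{2,3/2}[W]_{\infty,1/2}+\|\bar b\|_{\infty,3/2}[u]_{2,3/2}\lesssim mX,$$
and $[\mathcal T(u,\bar b)]_{1,1/2}\lesssim[u]_{2,3/2}[\bar b]_{2,3/2}\le mX$. By (2.6) and (2.4) with $j=1$, the pairing $\langle\Delta_N\mathcal T(\bar u,b),b_N\rangle$ is controlled by $\|\bar u\|_{1,5/2}[b]_{\infty,1/2}^2$. Altogether,
$$\mathcal F\lesssim m^{1/2}X+r+(rX)^{1/2}.$$
If $\eta_2$ and $\eta$ are small, Proposition 3.1 gives $X\le C_0r$, with $C_0$ independent of them. Now require $C_0\eta\le\eta_2/2$ and $\eta+\eta_2<\eta_0$. Lemma 2.1 and continuity in $t$ extend the estimate to all of $I$. ∎

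The initial velocity need not belong to $B^{3/2}$. The next lemma supplies this regularity after a short time. Let $R_\vartheta$ act on $(b,u)$ by rotating the vector $u_h$ through the angle $-\vartheta$.

**Lemma 4.2.** *There are $\sigma_0,\tau\in(0,1)$, independent of $\omega$, with the following property. If $U_0\in B^{1/2}$ and*
$$\sigma:=\|b_0\|_{B^{3/2}}+\sum_N\min\{1,N\}N^{1/2}\|\Delta_Nu_0\|_{L^2}\le\sigma_0,$$
*then $T^*>\tau$, and on $[0,\tau]$,*
$$\|b\|_{\infty,3/2}+\|u\|_{2,3/2}+\|U-R_{\omega t}U_0\|_{\infty,1/2}\lesssim\sigma.$$
*In particular, $\|U(t')\|_{B^{3/2}}\lesssim\sigma$ for some $t'\in(0,\tau]$.*

*Proof.* On $[0,t]\subset[0,\tau]$, put $x=\|b\|_{\infty,3/2}$ and $y=\|u\|_{2,3/2}+\|u\|_{1,5/2}$. The energy identity for $b_N$, with (2.6) and (2.4), gives $x\lesssim\sigma+(1+x)y$.

The free evolution of $u_0$ contributes at most $C\sigma$ to $y$, because $\tau\le1$. While $x$ is small, (2.7) therefore gives $y\lesssim\sigma+\tau x+xy+y^2$.

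Fix $\tau$ small. Then $x+y\lesssim\sigma+(x+y)^2$. Continuity and Lemma 2.1(i) give $T^*>\tau$ and $x+y\lesssim\sigma$. The equations now yield
$$\|\partial_tb\|_{1,1/2}+\|\partial_tu+\omega u^\perp\|_{1,1/2}\lesssim\sigma,$$
which bounds $U-R_{\omega t}U_0$. ∎

**Proof of Theorem 2.** By (2.9), we may take $\varepsilon=1$. Then $\sigma\lesssim D_0$. Lemma 4.2 gives the required bound up to a time $t'$ at which $[U(t')]_{1/2}\lesssim D_0$. Apply Proposition 4.1 with $V=0$ on $[t',t_1]$, and let $t_1\to\infty$. ∎

We now return to the original variables and consider sequences $(\varepsilon_n,\Omega_n)$ with $\varepsilon_n\to0$. Let $\mathcal A_n$ be the corresponding linear operator.

**Definition.** A sequence $V_n\in C^1([0,T];H^\infty)$ is *$K$-admissible* if:

1. it is bounded in $C([0,T];H^k)$ for every $k$;
2. $\limsup_n(\|V_n\|_{\infty,1/2}+\|V_n\|_{1,5/2})\le K$;
3. the residual $\mathcal R_n=\partial_tV_n+\mathcal A_nV_n+\mathcal N_{\varepsilon_n}(V_n)$ is bounded in $L^\infty(0,T;L^1\cap H^2)$ for large $n$, and tends to $0$ in $L^2(0,T;L^2)$.

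**Corollary 4.3.** *For each $K$ there is $C_K\ge1$, depending only on $K,\mu,P$, with the following property. Let $V_n$ be $K$-admissible on $[0,T]$. Let $U_n$ be strong solutions with*
$$\varepsilon_n\|U_n(0)\|_{B^{3/2}}\to0,\qquad d:=\limsup_n\|U_n(0)-V_n(0)\|_{B^{1/2}}\le1/C_K.$$
*Then $T_n^*>T$ for large $n$, and $\limsup_nX((U_n-V_n)^{\varepsilon_n})\le C_Kd$ on $[0,T/\varepsilon_n^2]$.*

*Proof.* By Bernstein's inequality, $\|\Delta_N\mathcal R_n\|_{L^2L^2}=O(\min\{N^{3/2},N^{-2}\})$ uniformly in $n$. Dominated convergence gives $\|\mathcal R_n\|_{2,s}\to0$ for $-\frac12\le s\le\frac32$. Rescaling multiplies $\|\mathcal R_n\|_{p,s}$ by a factor comparable to $\varepsilon_n^{s+3/2-2/p}$. So the residual norms in Proposition 4.1 tend to $0$.

For large $n$, split $[0,T]$ into $L$ intervals on each of which $\|V_n\|_{1,5/2}\le(K+1)/L$. On each of them, interpolation gives $\|V_n\|_{2,3/2}\le(K+1)L^{-1/2}$. By (2.9), the quantity $m$ for $V_n^{\varepsilon_n}$ is at most $C(K+1)L^{-1/2}+O(\varepsilon_n)$. Choose $L=L(K)$ so that the first term is at most $\eta/2$, and apply Proposition 4.1 $L$ times. ∎

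## 5. The Zakharov–Kuznetsov–Burgers equation

Equation (1.4) is a viscous version of the equation of Zakharov and Kuznetsov [11]. Equations of this type are derived formally in plasma physics; see for example [12]. We need global solutions for large critical data.

**Proposition 5.1.** *Let $\beta,\Gamma\in\mathbb R$ and $w_0\in B^{1/2}$. The equation*
$$\partial_tw+\beta\partial_3\Delta_hw+\Gamma w\partial_3w=\tfrac12(\mu\Delta_h+\partial_3^2)w,\qquad w(0)=w_0,$$
*has a unique global solution with $\|w\|_{\infty,1/2}+\|w\|_{1,5/2}<\infty$ on every $[0,T]$. In this norm the solution depends continuously on $w_0$. Moreover $\|w(t)\|_{B^{1/2}}\to0$ as $t\to\infty$. If $w_0\in H^\infty$, then $w\in C^1([0,\infty);H^\infty)$.*

*Proof.* **Local theory.** The linear semigroup $S(t)$ obeys (2.7). We also have $\|\partial_3(w^2)\|_{1,s}\lesssim\|w\|_{2,3/2}\|w\|_{2,s+1}$ for $s\ge0$. The usual Fujita–Kato contraction therefore gives:

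- a unique maximal solution on $[0,T^*)$, with continuous dependence on compact subintervals;
- global existence for small data, with $\|w\|_{\infty,1/2}+\|w\|_{1,5/2}\lesssim\|w_0\|_{B^{1/2}}$;
- propagation of $B^s$ regularity, and $w\in C((0,T^*);B^s)$, for all $s\ge\frac12$.

The case $s=0$ of the product estimate shows that $w-S(t)w_0\in C([0,T^*);L^2)$. Finally,
$$\|\partial_3(w^2)\|_{B^{1/2}}\lesssim\|w\|_{L^\infty}\|w\|_{B^{1/2}}^{1/2}\|w\|_{B^{5/2}}^{1/2}.$$
By Gronwall's lemma, $T^*<\infty$ therefore forces $\int^{T^*}\|w\|_{L^\infty}^2dt=\infty$.

**Splitting.** We use Calderón's splitting, as in [7]. Let $\tilde w$ be the small global solution with datum $(w_0)_{\le N_0}$, where $N_0$ is small. Then $\tilde w\in L^2L^\infty$ and $\nabla\tilde w\in L^1L^\infty$ on $(0,\infty)$.

The difference $z=w-\tilde w$ lies in $C([0,T^*);L^2)\cap C((0,T^*);H^\infty)$. It solves the linear equation with forcing $-\Gamma(z\partial_3z+\partial_3(\tilde wz))$. Hence
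$$\frac d{dt}\|z\|_{L^2}^2+c\|\nabla z\|_{L^2}^2\le|\Gamma|\,\|\nabla\tilde w\|_{L^\infty}\|z\|_{L^2}^2,$$
and so
$$z\in L^\infty(0,T^*;L^2),\qquad\nabla z\in L^2(0,T^*;L^2).\tag{5.1}$$

**No blow-up.** If $\beta=0$, the maximum principle, applied from a positive time, gives $T^*=\infty$.

Let $\beta\ne0$; constants may now depend on $\beta$. For fixed $\xi_3$, the multiplier $e^{it\beta\xi_3|\xi_h|^2}$ is a two-dimensional Schrödinger propagator. Its localisation to $|\xi_3|\sim M$ thus has kernel bounded by $CM/(|t|M)=C/|t|$, uniformly in $M$. Interpolating with $L^2$ and using the Littlewood–Paley inequality in $x_3$, we get
$$\|e^{-t\beta\partial_3\Delta_h}\|_{L^{4/3}\to L^4}\lesssim|t|^{-1/2}.$$
The heat factor of $S(t)$ is a contraction on every $L^p$. So $S(t-s)$ and $S(t)S(s)^*$ both map $L^{4/3}$ to $L^4$ with norm at most $C|t-s|^{-1/2}$.

Let $y$ solve the linear equation with forcing $F$ on $[t_0,t]$. The $TT^*$ argument, the Hardy–Littlewood–Sobolev inequality and the energy identity give
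$$\|y\|_S:=\|y\|_{L^\infty L^2}+\|\nabla y\|_{L^2L^2}+\|y\|_{L^4L^4}\lesssim\|y(t_0)\|_{L^2}+\|F\|_{L^1L^2+L^{4/3}L^{4/3}}.$$

Suppose $T^*<\infty$. On $(t_0,T^*)$, put
$$\zeta=\|\nabla z\|_{L^2L^2}+\|\tilde w\|_{L^2L^\infty}+\|\nabla\tilde w\|_{L^1L^\infty}.$$
By (5.1), $\zeta\to0$ as $t_0\to T^*$. On $[t_0,t]$, Hölder's inequality gives $\|z\|_S\lesssim\|z(t_0)\|_{L^2}+\zeta\|z\|_S$. Hence $z\in L^4L^4$ up to $T^*$.

Next, $y=\partial_jw$ has forcing $-\Gamma\partial_3((\tilde w+z)y)$, so
$$\|y\|_S\lesssim\|y(t_0)\|_{L^2}+(\zeta+\|z\|_{L^4L^4})\|y\|_S.$$
For $t_0$ close to $T^*$, this bounds $\|\nabla w\|_S$ up to $T^*$. Then $\|w\|_{L^\infty}^2\lesssim\|\nabla w\|_{L^2}\|\nabla^2w\|_{L^2}$ is integrable near $T^*$, a contradiction.

**Decay.** We have $\|z\|_{B^{1/2}}^2\lesssim\|z\|_{L^2}\|\nabla z\|_{L^2}$, so (5.1) gives $\liminf_{t\to\infty}\|z(t)\|_{B^{1/2}}=0$. Since $\tilde w$ can be taken arbitrarily small, $\liminf_{t\to\infty}\|w(t)\|_{B^{1/2}}=0$. The small-data bound turns this lower limit into a limit. ∎

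## 6. Approximate solutions

In this section
$$\varepsilon_n\to0,\qquad\Omega_n\to\infty,\qquad\beta_n:=(2\Omega_n^2\varepsilon_n^3)^{-1}\to\beta\in[0,\infty].$$

**Proposition 6.1.** *Let $U^0\in (B^{1/2})^4$ and $\gamma>0$. There are $T,K>0$ such that, for every $d>0$, some $K$-admissible sequence on $[0,T]$ satisfies*
$$\|V_n(0)-U^0\|_{B^{1/2}}\le d,\qquad\limsup_n\|V_n(T)\|_{B^{1/2}}\le\gamma.$$

It is essential that $K$ does not depend on $d$. In the proof we often omit the index $n$, and we put $\kappa=\Omega\varepsilon$.

### 6.1. The linear symbol

The symbol of $\mathcal A$ is $A=iH+\mathcal D$, where
$$H(b,u)=\varepsilon^{-1}(\xi\cdot u,\ \xi b-i\kappa u^\perp),\qquad\mathcal D(b,u)=(0,\ \mu|\xi|^2u+(\mu+\mu')\xi(\xi\cdot u)).$$
Here $H$ is Hermitian and $\mathcal D\ge0$, so $|e^{-tA}|\le1$. The characteristic polynomial of $\varepsilon H$ is $z^4-(|\xi|^2+\kappa^2)z^2+\kappa^2\xi_3^2$. With $\ell_\pm=|\xi\pm\kappa e_3|$, the eigenvalues of $H$ are therefore $\pm\lambda_f$ and $\pm\lambda_s$, where
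$$\lambda_f=\frac{\ell_++\ell_-}{2\varepsilon},\qquad\lambda_s=\frac{\ell_+-\ell_-}{2\varepsilon}=\frac{2\Omega\xi_3}{\ell_++\ell_-}.$$
We have $\lambda_f\pm\lambda_s\ge|\xi_h|/\varepsilon$ and $|\lambda_s|\ge|\xi_3|/(\varepsilon+|\xi|/\Omega)$. So all gaps between eigenvalues tend to infinity, locally uniformly on
$$\mathcal O=\{\xi:\ \xi_h\ne0,\ \xi_3\ne0\}.$$

On $\mathcal O$, write $H=\sum_k\lambda_k\Pi_k$ with rank-one orthogonal projections $\Pi_k$. Define $d_k$ by $\Pi_k\mathcal D\Pi_k=d_k\Pi_k$. The following is an instance of the classical averaging principle (compare [9]).

**Lemma 6.2.** *We have $d_k\ge\frac12\min\{\mu,1\}|\xi|^2$. For each $T$, locally uniformly on $\mathcal O$,*
$$\sup_{0\le t\le T}\Big|e^{-tA}-\sum_ke^{-t(i\lambda_k+d_k)}\Pi_k\Big|\to0.$$

*Proof.* If $(b,u)$ is a unit eigenvector for $\lambda_k$, then the complex conjugate of $(b,-u)$ is a unit eigenvector for $-\lambda_k$. The two are orthogonal, so Bessel's inequality for $(1,0,0,0)$ gives $2|b|^2\le1$. Thus $|u|^2\ge\frac12$, which proves the first claim.

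Put $A^0=\sum_k(i\lambda_k+d_k)\Pi_k$ and
$$\Theta=\sum_{k\ne l}\frac{\Pi_k\mathcal D\Pi_l}{i(\lambda_l-\lambda_k)}.$$
Then $\Theta\to0$, and
$$A(1+\Theta)-(1+\Theta)A^0=\mathcal D\Theta-\Theta\sum_kd_k\Pi_k\to0.$$
Differentiate $e^{-(t-s)A}(1+\Theta)e^{-sA^0}$ in $s$ and integrate over $[0,t]$. Both semigroups are contractions, so the second claim follows. ∎

### 6.2. Proof of Proposition 6.1 when $\beta=\infty$

Choose a real $V_0$ close to $U^0$ in $B^{1/2}$, with $\widehat V_0\in C_c^\infty(\mathcal O)$. Such functions are dense. Let $V_n=e^{-t\mathcal A_n}V_0$. This sequence is bounded in every $H^k$. By Lemma 6.2, uniformly on bounded time intervals,
$$\|\Delta_NV_n(t)\|_{L^2}\le(e^{-cN^2t}+o(1))\|\Delta_NV_0\|_{L^2},$$
and only finitely many $N$ occur.

Take $K=C(1+\|U^0\|_{B^{1/2}})$, and take $T$ such that $\sum_NN^{1/2}e^{-cN^2T}\|\Delta_NU^0\|_{L^2}\le\gamma/2$. The required norm bounds then hold whenever $\|V_0-U^0\|_{B^{1/2}}\le\min\{1,d,\gamma/2\}$.

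The residual is $\mathcal N_{\varepsilon_n}(V_n)$. It is bounded in $L^\infty(L^1\cap H^2)$, and its $L^2L^2$ norm is $O(\|V_n\|_{L^2L^\infty})$. It remains to show that $\|V_n\|_{L^2(0,T;L^\infty)}\to0$.

Let $\psi\in C_c^\infty(\mathcal O)$ be real, invariant under horizontal rotations, and equal to $1$ on $\operatorname{supp}\widehat V_0$. For $\lambda\in\{\lambda_f,\lambda_s\}$, consider
$$k_n(t,x)=\int e^{ix\cdot\xi+it\lambda(\xi)}\psi(\xi)^2\,d\xi.$$
Following [2], we use the rotational symmetry to assume $x_2=0$. We have $\partial_{\xi_2}\lambda=\xi_2\alpha$, where respectively
$$\alpha=\frac{\ell_++\ell_-}{2\varepsilon\ell_+\ell_-}\qquad\text{or}\qquad\alpha=-\frac{2\Omega\xi_3}{\ell_+\ell_-(\ell_++\ell_-)}.$$
On $\operatorname{supp}\psi$ we have $|\partial_{\xi_2}\alpha|\le C_\psi|\alpha|$ and $|\alpha|\ge c_\psi\Lambda_n$, where
$$\Lambda_n=\Omega(1+\kappa)^{-3}\gtrsim\min\{\Omega_n,\beta_n\}\to\infty.$$
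For $0<\sigma<1$, bound the region $|\xi_2|\le\sigma$ trivially, and integrate by parts once in $\xi_2$ elsewhere. This gives
$$|k_n(t,x)|\le C_\psi\big(\sigma+(\sigma|t|\Lambda_n)^{-1}\big).$$
Since also $|k_n|\le C_\psi$, we obtain $\|k_n\|_{L^1(-T,T;L^\infty)}\to0$. By $TT^*$, Young's inequality and $|\Pi_k|\le1$,
$$\|e^{-itH(D)}\psi(D)\|_{L^2\to L^2(0,T;L^\infty)}\to0.$$
As in [4], we treat the viscosity as a forcing term:
$$V_n(t)=e^{-itH(D)}V_0-\int_0^te^{-i(t-s)H(D)}\mathcal D(D)V_n(s)\,ds.$$
The function $\mathcal D(D)V_n$ is bounded in $L^1(0,T;L^2)$ and has spectrum in $\{\psi=1\}$. Minkowski's inequality gives $\|V_n\|_{L^2L^\infty}\to0$. ∎

### 6.3. Proof of Proposition 6.1 when $\beta<\infty$

Now $\kappa\to\infty$ and $\varepsilon^{-1}\kappa^{-3}=2\beta_n/\kappa\to0$.

**The linear flow.** Fix $\xi\in\mathcal O$. Taylor expansion gives
$$\ell_\pm=\kappa\pm\xi_3+\frac{|\xi_h|^2}{2\kappa}\mp\frac{\xi_3|\xi_h|^2}{2\kappa^2}+O(\kappa^{-3}).$$
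Hence $\lambda_f=\tilde\lambda_f+o(1)$ and $\lambda_s=\tilde\lambda_s+o(1)$, where
$$\tilde\lambda_f=\Omega\Big(1+\frac{|\xi_h|^2}{2\kappa^2}\Big),\qquad\tilde\lambda_s=\frac{\xi_3}\varepsilon-\beta\xi_3|\xi_h|^2.$$

The matrix $H/\Omega$ converges to the map $(b,u)\mapsto(0,-iu^\perp)$, whose eigenvalues $\pm1$ are simple. So the projections for $\pm\lambda_f$ converge to the orthogonal projections $\Pi^f_\pm$ onto $(0,1,\mp i,0)$.

By orthogonality, unit eigenvectors for $\pm\lambda_s$ have $u_h\to0$. They also satisfy $\xi_3b=\pm\varepsilon\lambda_su_3$, and $\varepsilon\lambda_s\to\xi_3$. Their projections thus converge to the orthogonal projections $\Pi^s_\pm$ onto $\mathbf s_\pm=(1,0,0,\pm1)$.

The limiting damping rates are
$$d_f=\mu|\xi|^2+\tfrac12(\mu+\mu')|\xi_h|^2,\qquad d_s=\tfrac12(\mu|\xi_h|^2+\xi_3^2).$$
Define
$$E_n(t,\xi)=\sum_\pm e^{\mp it\tilde\lambda_s-td_s}\Pi_\pm^s+\sum_\pm e^{\mp it\tilde\lambda_f-td_f}\Pi^f_\pm.$$
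Lemma 6.2 shows that
$$\sup_{t\le T}|e^{-tA(\xi)}-E_n(t,\xi)|\to0\qquad(\xi\in\mathcal O).\tag{6.1}$$

**The ansatz.** Fix any $T$ and any real $V_0=(\bar b_0,\bar u_0)\in H^\infty$. Let $w_\pm$ solve (1.4) with data $\frac12(\bar b_0\pm\bar u_{0,3})$. Define the real functions
$$V^\pm=w_\pm(t,x\mp te_3/\varepsilon)\,\mathbf s_\pm,\qquad V^f=E_n(t,D)(0,\bar u_{0,h}),\qquad V_n^\circ=V^++V^-+V^f.$$
Let $\mathcal N_0(b,u)=(\mathcal T(u,b),\,u\cdot\nabla u+G''(0)b\nabla b)$, and put
$$V_n(t)=e^{-t\mathcal A_n}V_0-\int_0^te^{-(t-s)\mathcal A_n}\mathcal N_0(V_n^\circ(s))\,ds.\tag{6.2}$$
Both $V_n^\circ$ and $V_n$ are bounded in every $C([0,T];H^k)$. We claim that
$$V_n-V_n^\circ\to0\quad\text{in }C([0,T];H^k)\text{ for every }k.\tag{6.3}$$

A direct computation gives
$$\Pi^s_\pm\mathcal N_0(w\mathbf s_\pm)=\pm\tfrac12\big(\tfrac32+1+G''(0)\big)w\partial_3w\,\mathbf s_\pm=\pm\Gamma w\partial_3w\,\mathbf s_\pm.$$
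So Duhamel's formula for (1.4) reads
$$V_n^\circ(t)=E_n(t,D)V_0-\sum_\pm\int_0^tE_n(t-s,D)\Pi_\pm^s\mathcal N_0(V^\pm(s))\,ds.\tag{6.4}$$
The quadratic terms in (6.2) and (6.4) are bounded in $W^{2,1}$. Hence $|\widehat V_n|+|\widehat{V_n^\circ}|\le C(|\widehat V_0|+(1+|\xi|)^{-2})$, and the right side is in $L^2$. By dominated convergence and interpolation, it suffices to prove that $\sup_t|\widehat V_n-\widehat{V_n^\circ}|\to0$ at each fixed $\xi\in\mathcal O$.

By (6.1), we may replace $e^{-tA}$ by $E_n$ in (6.2). After subtracting (6.4), three kinds of Duhamel terms remain.

*(a) Interactions between two different members of $\{V^+,V^-,V^f\}$.* The oscillatory factors in $V^f$ depend only on $\xi_h$. They are therefore unitary on $L^2(\mathbb R^2_{x_h})$ for each $x_3$. Define
$$\phi(s,x_3)=\sum_{|\alpha|\le1}\big\|\partial^\alpha\big(w_+(s),w_-(s),e^{-sd_f(D)}\bar u_{0,h}\big)(\cdot,x_3)\big\|_{L^2(\mathbb R^2)}.$$
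This function is independent of $n$ and bounded in $L^2(dx_3)$. By Cauchy–Schwarz in $x_h$, the $L^1_x$ norm of these interactions at time $s$ is at most
$$C\sum_{j=1}^2\int\phi(s,x_3)\,\phi(s,x_3+js/\varepsilon)\,dx_3.$$
This is bounded, and it tends to $0$ for each $s>0$. So the contribution of these terms tends to $0$.

*(b) The projections of $\mathcal N_0(V^\pm)$ on the three modes other than $\mathbf s_\pm$.* The Fourier transform of $\mathcal N_0(V^\pm)$ equals $e^{\mp is\xi_3/\varepsilon}$ times a $C^1$ function of $s$ that is independent of $n$. The Duhamel integrand therefore oscillates in $s$. Its frequency has modulus $2|\xi_3|/\varepsilon+O(1)$ for the other slow mode, and $\Omega(1+o(1))$ for the fast modes. One integration by parts shows that these terms tend to $0$.

*(c) The term $\mathcal N_0(V^f)$.* It has only horizontal velocity components, so $\Pi^s_\pm$ annihilate it. For a fast mode, the two factors $V^f$ and the propagator each contribute a phase $e^{\pm i\Omega s}$. The integrand is thus a finite sum of terms $e^{ij\Omega s}\chi_n(t,s)$ with $j\in\{\pm1,\pm3\}$, where
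$$|\chi_n|\le C,\qquad|\partial_s\chi_n|\le C(1+\Omega\kappa^{-2}).$$
Integration by parts bounds the integral by $C(\Omega^{-1}+\kappa^{-2})\to0$.

This proves (6.3). The residual of $V_n$ is $\mathcal N_{\varepsilon_n}(V_n)-\mathcal N_0(V_n^\circ)$. It is bounded in $L^\infty(L^1\cap H^2)$, and it tends to $0$ in $L^\infty L^2$ by (6.3). Hence $V_n$ is $K_0$-admissible with
$$K_0=C\Big(\|V_0\|_{B^{1/2}}+\sum_\pm\big(\|w_\pm\|_{\infty,1/2}+\|w_\pm\|_{1,5/2}\big)\Big).\tag{6.5}$$
It also satisfies
$$\limsup_n\|V_n(T)\|_{B^{1/2}}\le C\Big(\|e^{-Td_f(D)}V_0\|_{B^{1/2}}+\sum_\pm\|w_\pm(T)\|_{B^{1/2}}\Big).\tag{6.6}$$
In (6.5) and (6.6), $C$ depends only on $\mu$.

**Choice of $T$ and $K$.** By Proposition 5.1, the right sides of (6.5) and (6.6) are defined and continuous for all $V_0\in B^{1/2}$. For $V_0=U^0$, the right side of (6.6) tends to $0$ as $T\to\infty$. Choose $T$ so that it is at most $\gamma/2$. Let $K$ exceed by $1$ the value of (6.5) at $V_0=U^0$. Every $V_0\in H^\infty$ close enough to $U^0$ then gives the required sequence. ∎

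## 7. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** The first assertion is the case of a one-point set $\mathcal K$, after decreasing $\delta$. Suppose the second assertion fails. Then there are $\varepsilon_n\to0$, $|\Omega_n|\to\infty$ and strong solutions whose data satisfy the hypothesis with $\delta=1/n$, such that for each $n$ either $T_n^*<\infty$ or $\mathcal E_n>n$.

After passing to a subsequence and reflecting if necessary, we may assume that
$$\Omega_n\to\infty,\quad\beta_n\to\beta\in[0,\infty],\quad U_n(0)\text{ converges in }B^{1/2},\quad\varepsilon_n\|b_n(0)\|_{B^{3/2}}\to0.$$

*The initial layer.* For the rescaled data $U_n^{\varepsilon_n}(0)$, the quantity $\sigma$ of Lemma 4.2 satisfies
$$\sigma_n\lesssim\varepsilon_n\|b_n(0)\|_{B^{3/2}}+\sum_N\min\{1,\varepsilon_nN\}N^{1/2}\|\Delta_Nu_n(0)\|_{L^2}\to0.$$
So there are times $t_n\le\varepsilon_n^2$ such that
$$\varepsilon_n\|U_n(t_n)\|_{B^{3/2}}+\|U_n(t_n)-R_{\Omega_nt_n}U_n(0)\|_{B^{1/2}}\to0.$$
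The norms in $\mathcal E_n$, restricted to $[0,t_n]$, are bounded. Along a further subsequence the matrices $R_{\Omega_nt_n}$ converge. Thus $U_n(t_n)\to U^0$ in $B^{1/2}$ for some $U^0$. We take $t_n$ as the new origin of time.

*The intermediate interval.* Let $\gamma\in(0,1)$ be a small constant depending only on $\mu,P$. Take $T$ and $K$ from Proposition 6.1, and then take $V_n$ corresponding to $d=\gamma/C_K$. By Corollary 4.3, $U_n$ exists beyond $T$ for large $n$, and the norms in $\mathcal E_n$ are bounded on $[0,T]$. Moreover
$$\limsup_n\big(\|U_n(T)\|_{B^{1/2}}+\varepsilon_n\|U_n(T)\|_{B^{3/2}}\big)\le C\gamma,$$
with $C$ depending only on $\mu,P$.

*Large times.* For $\gamma$ small enough, Theorem 2 applies at time $T$, whatever the size of $\Omega_n$. Hence $T_n^*=\infty$ for large $n$, and $\mathcal E_n$ is bounded. This contradicts the choice of the sequence. ∎

**Proof of Theorem 3.** Global solvability of (1.4) is Proposition 5.1. The statement is invariant under reflection in $x_2$, so we may assume $\Omega_n>0$.

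Take $V_0=(a_0,u_0)$ in Section 6.3. We have $U_n(0)\to V_0$ in $B^{1/2}$ and $\varepsilon_n\|U_n(0)\|_{B^{3/2}}\to0$. Corollary 4.3 with $d=0$, together with (6.3), gives on $[0,T]$
$$\|U_n-V_n^\circ\|_{\infty,1/2}+\varepsilon_n\|b_n\|_{\infty,3/2}\to0.$$
In particular $\|a_n-b_n\|_{\infty,1/2}\to0$. Finally, the linear form $(b,u)\mapsto\frac12(b\pm u_3)$ sends $V_n^\circ$ to $w_\pm(t,x\mp te_3/\varepsilon_n)$. This proves the theorem. ∎

## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, *Mathematical Geophysics*, Oxford University Press, 2006.
3. R. Danchin, Global existence in critical spaces for compressible Navier–Stokes equations, *Invent. Math.* 141 (2000), 579–614.
4. M. Fujii, K. Watanabe, Compressible Navier–Stokes–Coriolis system in critical Besov spaces, *J. Differential Equations* 428 (2025), 747–795; arXiv:2411.02191.
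5. M. Fujii, K. Watanabe, Global strong solutions to the compressible Navier–Stokes–Coriolis system for large data, arXiv:2411.02701.
6. M. Fujii, S. Zhang, Global strong solutions to the 3D rotating compressible Navier–Stokes–Korteweg system for large data in the critical $\widehat{L^p}$ framework, arXiv:2509.06078.
7. I. Gallagher, D. Iftimie, F. Planchon, Asymptotics and stability for global solutions to the Navier–Stokes equations, *Ann. Inst. Fourier* 53 (2003), 1387–1424.
8. T. Iwabuchi, R. Takada, Global solutions for the Navier–Stokes equations in the rotational framework, *Math. Ann.* 357 (2013), 727–741.
9. S. Schochet, Fast singular limits of hyperbolic PDEs, *J. Differential Equations* 114 (1994), 476–512.
10. J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* 38 (1985), 685–696.
11. V. E. Zakharov, E. A. Kuznetsov, Three-dimensional solitons, *Sov. Phys. JETP* 39 (1974), 285–286.
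12. *Shock waves in a rotating non-Maxwellian magnetized dusty plasma*, arXiv:1912.06249.
13. *Low Mach number limit for large-data solutions of the rotating compressible Navier–Stokes equations*, arXiv:2612.09324.
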